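\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Nm}{\mathcal{N}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Aut}{Aut}
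\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Syl}{Syl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}

\title[Core-free fusion systems on $S_n(q)$]{An elementary classification of the core-free fusion systems on $S_n(q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Saturated fusion systems; polynomial $p$-groups; transfer; Casimir tensor}
\subjclass[2020]{20D20; 20C20}

\begin{document}

\begin{abstract}
Let $q$ be a power of a prime $p$, and for $1\le n\le p-1$ let $S_n(q)$ be the $p$-group built from the action of $\SL_2(q)$ on binary forms of degree $n$. Grazian, Parker, Semeraro and van Beek determined the core-free saturated fusion systems on $S_n(q)$ for $q>p$. Their proof uses the Classification of Finite Simple Groups, the modular representation theory of $\SL_2(q)$ and a computer search. We give a short proof which uses none of these. The main step identifies the automiser of the abelian subgroup of index $q$ by transferring a Casimir tensor from a Sylow normaliser.
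\end{abstract}

\maketitle

\section{Introduction}

A saturated fusion system $\F$ on a finite $p$-group is \emph{core-free} if $O_p(\F)=1$. Few $p$-groups carry such a system, and those that do are natural places to look for exotic examples. This paper concerns one family of them.

Let $q$ be a power of the prime $p$ and let $V_n(q)$ be the space of binary forms of degree $n$ over $\FF_q$, where $1\le n\le p-1$. Write $S_n(q)$ for a Sylow $p$-subgroup of $V_n(q)\rtimes\GL_2(q)$. The groups $S_1(q)$ and $S_2(q)$ are Sylow subgroups of $\SL_3(q)$ and $\Sp_4(q)$. The fusion systems on the former were determined by Ruiz and Viruel \cite{RV} and by Clelland \cite{Cl}. On the latter, Henke and Shpectorov \cite{HS} found two exceptional systems for $q=9$, which involve $2^{\cdot}\PSL_3(4)$. Clelland and Parker \cite{CP} constructed two families of systems for general $n$, and pruned variants appear in \cite{HLL}. These families and their close relatives are the \emph{polynomial fusion systems} of Definition~\ref{def:poly}. Grazian, Parker, Semeraro and van Beek \cite[Theorem~1.1]{GPSvB} then proved that nothing else occurs when $q>p$. Our purpose is to give a simpler proof of their theorem.

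\begin{theorem}\label{thm:main}
Let $p$ be a prime, $q$ a power of $p$ and $1\le n\le p-1$. Every saturated fusion system $\F$ on $S=S_n(q)$ with $O_p(\F)=1$ satisfies one of the following.
\begin{enumerate}
\item $\F$ is a polynomial fusion system.
\item $q=p$, and $S$ has an elementary abelian subgroup of index $p$.
\item $S=S_2(9)$, and $\F$ is one of the two Henke--Shpectorov systems.
\end{enumerate}
\end{theorem}

If $q=p$, then (2) holds because $V=V_n(q)$ has index $p$. The reduced systems in that case are listed in \cite{RV,Ol,COS}, so, as in \cite{GPSvB}, all reduced systems on $S_n(q)$ are known. We do not revisit the construction or exoticity of the examples, or the results of \cite{GPSvB} on the different group $S_\Lambda(q)$.

The difficulty in Theorem~\ref{thm:main} is to determine $G=\Aut_\F(V)$. In \cite{GPSvB} this takes three stages. The abstract group is found from the list of groups with a strongly $p$-embedded subgroup, which depends on the Classification of Finite Simple Groups. The module is then recognised using Steinberg's tensor product theorem and extensions between simple $\SL_2(q)$-modules. Lastly, the position of $G$ in $\Aut(V)$ is shown to be unique. The exceptional case on $S_2(9)$ is settled by computer, and the case $n=1$ is quoted from \cite{Cl}.

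We replace the three stages by one argument. The Sylow $p$-subgroups of $G$ intersect trivially. Hence a tensor fixed by a Sylow normaliser becomes $G$-invariant after adding a correction term, and this term has low degree in the natural grading. We apply this to the Casimir tensor of $\mathfrak{sl}_2(q)\subseteq\End(V)$. The result is a $G$-invariant space of operators which raise the degree of a polynomial by at most one, and linear algebra then exhibits $\SL_2(q)$ together with its action. The degree estimate is immediate unless $q=p^2$ and $n=p-1$, and a short extra argument covers this case for $p\ge5$. We treat $q=9$ by hand, and we also prove the case $n=1$.

Besides basic fusion theory and group theory, we use Dickson's list of subgroups of $\PGL_2(q)$ for $n=1$, and the Chevalley--Warning theorem and some orthogonal geometry for $q=9$. We prove that there are at most two exceptional systems. The existence of the Henke--Shpectorov systems is needed only to give these two their name.

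Several ideas are borrowed. Section~\ref{sec:ess} follows the plan of \cite[Section~6]{GPSvB}, including the use of invariant chains and of torus weights, and it takes an argument with an involution from \cite[Section~7]{GPSvB}. No result of that paper is assumed. Where it applies Henke's recognition theorem for $\SL_2(q)$ \cite{He}, we use a spread argument of the kind familiar from translation planes \cite{Her}. The transfer principle is the one behind the Green correspondence for trivial intersection subgroups \cite[Section~10]{Al}, and passing from unipotent elements to their logarithms is a standard device; see \cite{No}. According to \cite{GPSvB}, the unpublished manuscript \cite{HS}, which we have not seen, already avoids the Classification when $n=2$.

Section~\ref{sec:S} describes $S_n(q)$ and its automorphisms, and Section~\ref{sec:poly} defines the polynomial systems. Section~\ref{sec:rec} contains the recognition results and makes no use of fusion systems. We find the essential subgroups in Section~\ref{sec:ess} and finish the proof in Section~\ref{sec:uniq}.

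We follow \cite{AKO} for fusion systems. Maps act on the left, ${}^gx=gxg^{-1}$, and $\gen{\,\cdots}_S$ denotes the fusion system on $S$ generated by the listed automorphisms. Modules are written additively. From now on $q=p^m$ with $m\ge2$, $\KK=\FF_q$, and $\lambda$ is a fixed generator of $\KK^*$.

\section{The group $S_n(q)$ and its automorphisms}\label{sec:S}

Setting the first variable equal to $1$, we regard $V$ as the space of polynomials $v=\sum_{i=0}^na_iy^i$ over $\KK$. Then $S=V\rtimes U$, where $U=\{u_c\mid c\in\KK\}$ and $(u_cv)(y)=v(y+c)$.

\begin{notation}
For $0\le i\le n+1$ let $Z_i$ consist of the polynomials of degree less than $i$. Put
\[Z=Z_1,\qquad R=UZ,\qquad Q=UZ_2.\]
For $\mu,\rho\in\KK^*$ and $\phi\in\Aut(\KK)$ define
\[\sigma(\mu,\rho,\phi)\colon\ \sum a_iy^i\longmapsto\sum\mu\rho^ia_i^\phi y^i,\]
and omit $\phi$ when it is trivial. These maps form a group $\Sigma$. Those with $\phi$ of $p'$-order form its normal Hall $p'$-subgroup $\Sigma^*$. Finally, put
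\[t_R=\sigma(\lambda,\lambda),\qquad t_Q=\sigma(1,\lambda),\qquad\tau=\sigma(1,-1).\]
\end{notation}

The map $\sigma(\mu,\rho,\phi)$ conjugates $u_c$ to $u_{c^\phi/\rho}$, so we may also regard $\Sigma$ as a subgroup of $\Aut(S)$. Identify $S/V$ with $\KK$ by $u_c\mapsto c$, and $Z_{i+1}/Z_i$ with $\KK$ by the coefficient of $y^i$. For $1\le i\le n$, commutation induces, up to sign, the map
\begin{equation}\label{eq:comm}
Z_{i+1}/Z_i\times S/V\longrightarrow Z_i/Z_{i-1},\qquad(a,c)\longmapsto iac.
\end{equation}
Since $n<p$, the following lemma is immediate. We use it without reference.

\begin{lemma}
Let $s\in S\setminus V$ and $0\le i\le n$. The map $v\mapsto[v,s]$ sends $Z_{i+1}$ onto $Z_i$, and $Z_{i+1}$ is the full preimage of $Z_i$ in $V$. In particular $C_V(s)=Z=Z(S)$. An abelian subgroup not contained in $V$ has order at most $q^2$, so $V$ is characteristic in $S$ when $n\ge2$.\qed
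\end{lemma}

\begin{lemma}\label{lem:aut}
An automorphism of $S$ which normalises $V$ agrees with a unique element of $\Sigma$ on $S/V$ and on all the factors $Z_{i+1}/Z_i$. If $n\ge2$, every $p'$-subgroup of $\Aut(S)$ is conjugate to a subgroup of $\Sigma^*$.
\end{lemma}

\begin{proof}
Let $\beta$ and $\alpha_i$ be the additive bijections of $\KK$ induced on $S/V$ and $Z_{i+1}/Z_i$. By \eqref{eq:comm}, $\alpha_{i-1}(ac)=\alpha_i(a)\beta(c)$. Put $\rho=\beta(1)^{-1}$, $\mu=\alpha_0(1)$ and $c^\phi=\rho\beta(c)$. Taking $c=1$ gives $\alpha_i=\rho\alpha_{i-1}$, and so $\alpha_0(ac)=\alpha_0(a)c^\phi$. Hence $\alpha_0(c)=\mu c^\phi$ and $\phi$ is multiplicative. The required element is $\sigma(\mu,\rho,\phi)$.

For $n\ge2$ it follows that $\Aut(S)=O\rtimes\Sigma$, where $O$ acts trivially on all these factors and is therefore a $p$-group. Now apply the Schur--Zassenhaus theorem.
\end{proof}

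\section{The polynomial fusion systems}\label{sec:poly}

Let $L_V$ be the image of $\SL_2(\KK)$ in $\Aut(V)$. The identifications above make $R=Z\times U$ and $Q/Z=Z_2/Z\times U$ into copies of $\KK^2$. Let $L_R=\SL_2(\KK)\le\Aut(R)$.

For odd $p$, each coset of $Z$ in $Q$ contains exactly one element inverted by $\tau$. These elements generate $Q$ and identify it with the Heisenberg group $\KK^2\times\KK$, with product
\[(w,z)(w',z')=\bigl(w+w',\,z+z'+\tfrac12\det(w,w')\bigr).\]
Let $L_Q\le\Aut(Q)$ be $\SL_2(\KK)$ acting on the first coordinate. The group $\Sigma$ normalises each of $L_V$, $L_R$ and $L_Q$.

Recall that a subsystem of $\F$ on $S$ has \emph{$p'$-index} if it contains $O^{p'}(\Aut_\F(P))$ for every $P\le S$.

\begin{definition}\label{def:poly}
For $n\ge2$ and $X\in\{R,Q\}$ put
\[\F^*(n,q,X)=\gen{\Sigma^*,L_V,L_X}_S,\qquad\F^*(n,q,R)_P=\gen{\Sigma^*,L_R}_S.\]
A core-free saturated fusion system on $S$ is \emph{polynomial} if it is isomorphic to a subsystem of $p'$-index in one of these three. For $n=1$ the polynomial systems are the $p$-fusion systems of the groups $G$ with $\PSL_3(q)\le G\le\Aut(\PSL_3(q))$ and $p\nmid|G:\PSL_3(q)|$.
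\end{definition}

In \cite{CP,GPSvB} the three systems are obtained from amalgams and by pruning, whereas we have listed generators. No comparison of coordinates is needed, since Lemma~\ref{lem:extend} and Proposition~\ref{prop:RQ} apply to the systems constructed there and show that they have these generators. For $n=1$ we follow the usage of \cite[Section~1 and Proposition~7.1]{GPSvB}. It allows graph automorphisms, which must be included when $p$ is odd although the formal definition in \cite[Section~4]{GPSvB} omits them.

\begin{lemma}\label{lem:index}
Let $\F^*$ be one of the three systems above. Replacing $\Sigma^*$ by any subgroup in the list of generators gives a subsystem of $p'$-index in $\F^*$.
\end{lemma}

\begin{proof}
Let $\F_0$ be the system obtained by deleting $\Sigma^*$ from the list. Since $\Sigma^*$ normalises $\F_0$, every morphism $\alpha$ of $\F^*$ has the form $\sigma\varphi$ with $\sigma\in\Sigma^*$ and $\varphi$ in $\F_0$. If $\alpha$ is an automorphism, then $\alpha^k=\sigma^k\varphi_k$ with $\varphi_k$ in $\F_0$. Taking $k=|\Sigma^*|$ shows that $\F_0$ contains every automorphism of $p$-power order in $\F^*$.
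\end{proof}

\section{Recognition results for groups and modules}\label{sec:rec}

We begin with the natural module.

\begin{lemma}\label{lem:spread}
Let a finite group $G$ act on a finite abelian $p$-group $W$. Let $P\in\Syl_p(G)$ and $L\le C_W(P)$, and suppose that each coset $w+L\ne L$ lies in a single $P$-orbit.
\begin{enumerate}
\item Distinct $G$-conjugates of $L$ intersect trivially.
\item Suppose that $W=\KK^2$, that $L=\KK\oplus0$ is conjugate to $0\oplus\KK$, and that $P$ induces the group of maps $(a,c)\mapsto(a+bc,c)$ with $b\in\KK$. Then the conjugates of $L$ are the $q+1$ lines of $\KK^2$, and $O^{p'}(G)$ induces $\SL_2(\KK)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L'\ne L$ be a conjugate of $L$, and suppose that $0\ne z\in L\cap L'$. Choose $w\in L'\setminus L$. Some element of $P$ maps $w$ to $w+z$, and so normalises $J=\gen{w,z}$ without centralising it. But $J\le L'$ is centralised by a Sylow $p$-subgroup of $G$, so $N_G(J)/C_G(J)$ is a $p'$-group. This contradiction proves (1).

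In (2) we may assume that $G$ is faithful. The lines are $L$ and the images of $0\oplus\KK$ under $P$. They cover $W$, so by (1) there are no other conjugates of $L$. The elements of $G$ acting trivially on $L$ and $W/L$ form a $p$-group, which must be $P$. Hence the Sylow subgroups correspond to the lines, and $O^{p'}(G)=\gen{P,P'}$, where $P'$ corresponds to $0\oplus\KK$. The $q$ elements of $P'$ have the form $(a,c)\mapsto(a,c+\beta(a))$. The graph of $\beta$ is a conjugate of $L$, so $\beta$ is $\KK$-linear. Thus $\gen{P,P'}=\SL_2(\KK)$.
\end{proof}

The next lemma is the transfer principle. Put $\Nm=\sum_{u\in U}u\in\FF_pU$, and call an element of an $\FF_pU$-module a \emph{norm} if it lies in the image of $\Nm$.

\begin{lemma}\label{lem:transfer}
Suppose that $G\le\Aut(V)$ and $U\in\Syl_p(G)$, and put $N=N_G(U)$.
\begin{enumerate}
\item $N$ is the stabiliser in $G$ of the flag $(Z_i)$, and distinct Sylow $p$-subgroups of $G$ intersect trivially.
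\item Let $\omega$ be an $N$-fixed element of an $\FF_pG$-module. Then $\widetilde\omega=\sum_{gN\in G/N}g\omega$ is fixed by $G$, and $\widetilde\omega-\omega$ is a norm.
\end{enumerate}
\end{lemma}

\begin{proof}
The elements of $G$ acting trivially on all factors of the flag form a $p$-group, which must be $U$. Conversely, any $1\ne u\in U$ determines the flag, since $Z_i=\ker(u-1)^i$. This gives (1). It follows that $U$ acts freely on the cosets $gN\ne N$, which gives (2).
\end{proof}

For the rest of this section we assume the following.

\begin{hypothesis}\label{hyp}
We have $2\le n\le p-1$, and $U$ is a non-normal Sylow $p$-subgroup of $G\le\Aut(V)$. Moreover $N=N_G(U)=UH$, where $H\le\Sigma^*$ contains an element $t\in\{t_R,t_Q\}$.
\end{hypothesis}

Call $G$ \emph{standard} if $O^{p'}(G)={}^\gamma L_V$ for some $\gamma\in\Aut(V)$ which commutes with $N$ and fixes $Z_2$ pointwise.

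Let $G$ act by conjugation on $M=\End_{\FF_p}(V)$. We have $M=\bigoplus_{d=-n}^nM_d$, where $M_d$ consists of the maps sending each $\KK y^i$ into $V\cap\KK y^{i+d}$. The notation $M_{\le d}$ and $M_{<d}$ has the obvious meaning. The element $t_0=t^{(q-1)/(p-1)}$ acts on $M_d$ as the scalar $\zeta^d$, where $\zeta=\lambda^{(q-1)/(p-1)}$ generates $\FF_p^*$.

Define $\KK$-linear maps $e\in M_{-1}$, $h\in M_0$ and $f\in M_1$ by
\[ey^i=iy^{i-1},\qquad hy^i=(n-2i)y^i,\qquad fy^i=(n-i)y^{i+1}.\]
They form a standard basis of a Lie algebra $\fs\cong\mathfrak{sl}_2(\KK)$. As $n<p$, we have $u_c=\exp(ce)$ and $L_V=\gen{\exp(\KK e),\exp(\KK f)}$. Also
\begin{equation}\label{eq:ad}
{}^{u_c}e=e,\qquad{}^{u_c}h=h-2ce,\qquad{}^{u_c}f=f+ch-c^2e,
\end{equation}
and $\sigma(\mu,\rho,\phi)$ conjugates $e,h,f$ to $\rho^{-1}e,h,\rho f$. For a Sylow subgroup $U'={}^gU$ of $G$ we write $\fu'=\log U'={}^g(\KK e)$.

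\begin{lemma}\label{lem:criterion}
Suppose that $M$ has an $\FF_pG$-submodule $Y$ with $Y+M_{\le0}=\KK f+M_{\le0}$. Then $G$ is standard.
\end{lemma}

\begin{proof}
Given $\kappa\in\KK$, apply $(u_1-1)^2$ to an element of $Y\cap(\kappa f+M_{\le0})$. By \eqref{eq:ad} the result lies in $-2\kappa e+M_{\le-2}$. Since $n<p$, its component in the $\zeta^{-1}$-eigenspace of $t_0$ is $-2\kappa e$. Hence $Y$ contains $\KK e$ and all its conjugates.

Let $U'\ne U$ be a Sylow $p$-subgroup. If $x\in\fu'\cap M_{\le0}$, then $\exp x$ stabilises the flag $(Z_i)$, so $x=0$ by Lemma~\ref{lem:transfer}(1). Comparing orders gives $\fu'+M_{\le0}=\KK f+M_{\le0}$. Fix $0\ne x\in\fu'$ and put $W_i=x^iZ$. As $x$ induces isomorphisms $Z_i/Z_{i-1}\to Z_{i+1}/Z_i$ for $1\le i\le n$, and $x^{n+1}=0$, we have
\[Z_{i+1}=W_0\oplus\dots\oplus W_i,\qquad x^iV=W_i\oplus\dots\oplus W_n.\]
The subspaces $x^iV$ form the flag belonging to $U'$. Now $Y$ maps each term of the flag of $U$ into the next larger term. By $G$-invariance it does the same for the flag of $U'$. Hence, with $W_{-1}=W_{n+1}=0$,
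\begin{equation}\label{eq:graded}
(Y\cap M_{<0})W_i\le W_{i-1},\qquad\fu'W_i\le W_{i+1}.
\end{equation}
In particular no non-zero element of $Y\cap M_{<0}$ preserves the flag of $U'$. The elements of $Y$ which do preserve it form a conjugate of $Y\cap M_{\le0}$, of index $q$ in $Y$. Therefore $Y\cap M_{<0}=\KK e$.

Let $\gamma$ be the unique element of $1+M_{<0}$ which maps each $\KK y^i$ onto $W_i$. Conjugation by $\gamma^{-1}$ does not change leading terms, and by \eqref{eq:graded} it carries $\KK e$ into $M_{-1}$ and $\fu'$ into $M_1$. So $\gamma$ centralises $\KK e$ and $U$, and $\fu'={}^\gamma(\KK f)$. It follows that $\gen{U,U'}={}^\gamma L_V$, and \eqref{eq:ad} gives ${}^\gamma h\in Y$.

Suppose that $\gamma'$ arises in the same way from a Sylow subgroup $U''\ne U$. Then
\[{}^{\gamma'}h-{}^\gamma h\in Y\cap M_{<0}=\KK e,\]
so ${}^{\gamma'}h={}^{u\gamma}h$ for some $u\in U$ by \eqref{eq:ad}. The eigenspaces of $h$ are the spaces $\KK y^i$, so $\gamma'=u\gamma$ and $U''={}^uU'$. Thus $U$ acts regularly on the other Sylow subgroups, and $O^{p'}(G)={}^\gamma L_V$.

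By the Schur--Zassenhaus theorem we may now choose $U'$ to be normalised by $H$. Then $H$ preserves each $\KK y^i$ and each $W_i=Z_{i+1}\cap x^iV$, so it commutes with $\gamma$. In particular $t_0$ does, and so $\gamma-1\in M_{1-p}$. Since $p\ge3$, this space annihilates $Z_2$.
\end{proof}

We now construct $Y$. This is the main step of the paper.

\begin{proposition}\label{prop:generic}
If $q\ne9$, then $G$ is standard.
\end{proposition}

\begin{proof}
Write $M=M^+\oplus M^-$, where $M^+$ consists of the $\KK$-linear maps and $M^-$ is the sum of the spaces of $\phi$-semilinear maps with $\phi\ne1$. Both summands are graded and $N$-invariant. Define $\Omega\in\End_{\FF_p}(M)$ to be zero on $M^-$, and on $M^+$ by
\[\Omega(x)=\tr_\KK(xh)\,h+2\tr_\KK(xe)\,f+2\tr_\KK(xf)\,e.\]
Its image is $\fs$. It commutes with $N$, because $N$ fixes the Casimir tensor $h\otimes h+2e\otimes f+2f\otimes e$. By Lemma~\ref{lem:criterion} it suffices to find a $G$-endomorphism of $M$ of the form $r\Omega+\nu$, with $r\in\FF_p^*$ and $\nu(M)\le M_{\le0}$, and to take its image for $Y$.

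In the algebra of $N$-endomorphisms of $M$, those which are norms in $\End_{\FF_p}(M)$ form an ideal $\I$. By Lemma~\ref{lem:transfer}, $\widetilde\Omega\in\Omega+\I$. The grading of $M$ induces one on $\End_{\FF_p}(M)$, with largest degree $2n$. For $u\in U$ the element $u-1$ lowers degrees, and $\Nm=\prod(u-1)^{p-1}$, where $u$ runs through a basis of $U$. Since elements of $\I$ also commute with $t_0$, we obtain:
\begin{equation}\label{eq:degree}
\text{the degrees occurring in }\nu\in\I\text{ are multiples of }p-1\text{ and at most }2n-m(p-1).
\end{equation}
If $2n<m(p-1)$, then every $\nu\in\I$ lowers degrees by at least $p-1\ge n$. So $\nu(M)\le M_{\le0}$, and $\widetilde\Omega$ is the required endomorphism.

There remains the case $m=2$, $n=p-1$, in which $p\ge5$. Here we shall modify $\widetilde\Omega$. Write $\bar c=c^p$ and $M'=M^++M_{<n}$.

\smallskip\noindent\emph{Claim 1. We have $\Nm M'=0$, and $\nu(M^+)\le M_{\le0}$ for all $\nu\in\I$.}

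Regard functions of $c\in\KK$ as polynomials in its two coordinates over $\FF_p$. A function of degree less than $2(p-1)$ has sum zero. For $x\in M^+$, the element ${}^{u_c}x$ is a combination of the powers $c^j$ with $j\le2p-2$. For $j\ge p$ we have $c^j=\bar c\,c^{j-p}$, and $\bar c$ is linear. So $c\mapsto{}^{u_c}x$ has degree at most $p-1$, and $\Nm x=0$. Also $\Nm M_{<n}\le M_{<-n}=0$. Next, the action of $u_c$ on $M/M_{\le0}$ has degree at most $n-1=p-2$ in $c$. So if $\nu$ is the norm of $\psi$, then modulo $M_{\le0}$ the element $\nu(x)=\sum_c{}^{u_c}\bigl(\psi({}^{u_{-c}}x)\bigr)$ is the sum of a function of degree at most $2p-3$. This proves the claim.

\smallskip\noindent\emph{Claim 2. The $\FF_pU$-module $M$ is generated by $M^+$ and $M_n$. The symmetric bilinear form $b(x,x')=\tr_{\FF_p}(x\cdot\Nm x')$ induces an anisotropic form on $M/M'$.}

The complement $M_n\cap M^-$ to $M'$ consists of the maps $x_\kappa\colon v\mapsto\kappa\,\overline{v(0)}\,y^n$ with $\kappa\in\KK$. We have
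\[({}^{u_c}x_\kappa)(v)=\kappa\,\overline{v(-c)}\,(y+c)^n=\sum_{i,j=0}^{p-1}\kappa\,c^{pi+j}(-1)^i\binom nj\bar a_i\,y^{n-j}.\]
The $q$ functions $c\mapsto c^{pi+j}$ are linearly independent over $\KK$, so these conjugates span $M^-$. Summing over $c$ gives $(\Nm x_\kappa)(v)=-\kappa\bar a_n$, and hence $b(x_\kappa,x_\kappa)=-2\kappa\bar\kappa$. This proves the claim.

\smallskip
Up to sign, $\tr_\KK(h^2)$ and $\tr_\KK(ef)$ both equal $\sum_{j\in\FF_p}j^2$, which vanishes as $p\ge5$. So the trace form is zero on $\fs$, whence $\Omega^2=0$ and $\widetilde\Omega^2\in\I$. Choose $k\ge1$ with $\widetilde\Omega^k$ idempotent. Then
\[\Psi=\widetilde\Omega\,(1-\widetilde\Omega^k)\in\Omega+\I\]
is a nilpotent $G$-endomorphism. The map $\Omega$ is self-adjoint for the $G$-invariant form $\tr_{\FF_p}(xx')$, so $\widetilde\Omega$ and $\Psi$ are too. As $\Psi$ commutes with $\Nm$, it is self-adjoint for $b$. A nilpotent self-adjoint operator on an anisotropic space is zero, so $\Psi(M)\le M'$ by Claim~2.

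Finally, let $\Gamma$ be the $N$-endomorphism of $M$ which is zero on $M^-$ and is the Casimir operator $(\ad h)^2+2\ad e\,\ad f+2\ad f\,\ad e$ on $M^+$. It has degree zero, acts on $\fs$ as $8$, and acts on $M_n\cap M^+$ as $2n(2n+2)=0$. Since $\widetilde\Gamma\in\Gamma+\I$, Claim~1 and \eqref{eq:degree} give $\widetilde\Gamma(M')\le M_{<n}$. Therefore
\[\widetilde\Gamma\Psi=8\Omega+\nu,\qquad\text{where }\nu\in\I\text{ and }\nu(M)\le M_{<n}.\]
By \eqref{eq:degree} this forces $\nu(M_n)\le M_{\le0}$. The two claims now give $\nu(M)\le M_{\le0}$, as required.
\end{proof}

It remains to consider $q=9$, where $n=2$. There are two cases.

\begin{proposition}\label{prop:nine}
Suppose that $q=9$ and that no non-zero vector is fixed by two Sylow $3$-subgroups of $G$. Then $G$ is standard.
\end{proposition}

\begin{proof}
Since $t^4=\pm\tau$, the involution $\tau$ normalises $G$. Its eigenspaces are $\KK+\KK y^2$ and $\KK y$. Every vector is $U$-conjugate to an eigenvector: complete the square, or move the root to $0$. By our assumption, every Sylow $3$-subgroup therefore has a $U$-conjugate normalised by $\tau$.

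Let $U'\ne U$ be a Sylow subgroup normalised by $\tau$. Its non-trivial elements have two Jordan blocks of size $3$ over $\FF_3$, so none of them commutes with $\tau$. Thus $\tau$ inverts $U'$, and $\fu'$ maps each eigenspace into the other. In particular $\fu'Z\le Z_2$. So the sum $Y$ of all $G$-conjugates of $\KK e$ satisfies $YZ\le Z_2$.

Let $0\ne x\in\fu'$. Conjugating the last inclusion gives $Y(\ker x)\le xV$. Counting dimensions shows that $\ker x\le\KK+\KK y^2$ and $xV=\ker x\oplus\KK y$. Also $\ker x\cap Z=0$ by assumption. So some $\gamma\in1+M_{-2}$ maps $\KK y^2$ onto $\ker x$, and $x_1=\gamma^{-1}x\gamma$ has the form
\[x_1(a_0+a_1y+a_2y^2)=\alpha(a_0)y+\beta(a_1)y^2\]
with $\alpha,\beta$ additive. Now $\gamma$ commutes with $U$, and $u_{-c}xu_c\in Y$. Hence $u_{-c}x_1u_c$ maps $\KK y^2$ into $\KK y+\KK y^2$. In other words $x_1(a(y+c)^2)$ vanishes at $y=-c$, so
\[c\,\alpha(ac^2)=c^2\beta(2ac)\qquad(a,c\in\KK).\]
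Equivalently, $\alpha(bc)=2c\beta(b)$ for all $b,c\in\KK$. With $\kappa=\beta(1)$ we get $\alpha(c)=2\kappa c$ and $\beta(b)=\kappa b$. Thus $x_1=\kappa f$ with $\kappa\ne0$, and $x\in\kappa f+M_{\le0}$. As $\KK f+M_{\le0}$ is $U$-invariant, Lemma~\ref{lem:criterion} applies to $Y$.
\end{proof}

\begin{proposition}\label{prop:exception}
Suppose that $q=9$ and that some non-zero vector is fixed by two Sylow $3$-subgroups of $G$. Then $t_Q\notin H$. Up to conjugation by elements of $\Sigma$ and of $1+M_{-2}$, there are at most two possibilities for the pair $(G,H)$.
\end{proposition}

\begin{proof}
We may take the vector $z$ to lie in $Z$. After conjugating $G$ by a scalar, $z$ is the constant polynomial $1$. Put $A=O^{3'}(C_G(z))$, so that $U$ is a non-normal Sylow subgroup of $A$ and $N_A(U)=U(A\cap H)$. Let $\phi\colon c\mapsto\bar c$ be the non-trivial automorphism of $\KK$, write $\Tr c=c+\bar c$, and put
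\[j=\sigma(1,\lambda^2),\qquad s=\sigma(1,\lambda,\phi).\]
Over $\FF_3$, the maps $\sigma(1,\rho)$ and $\sigma(1,\rho,\phi)$ have determinants $\rho^4$ and $-\rho^4$. Since $A$ is generated by $3$-elements, $A\cap H$ lies in $\gen{j,s}$, a quaternion group of order $8$.

\smallskip\noindent\emph{Step 1: an invariant quadratic form.}
The $\FF_3$-quadratic forms on $V$ are spanned by the functions $\Tr(\kappa a_ia_l)$ and $\Tr(\kappa a_i\bar a_l)$. The coefficient of $y^i$ in $u_cv$ is a polynomial in $c$ of degree at most $2-i$, and $\sum_cc^k=0$ for $k<8$. So every quadratic form which is a norm is a multiple of $\fn=a_2\bar a_2$. By Lemma~\ref{lem:transfer}, a form fixed by $N_A(U)$ becomes $A$-invariant after adding a multiple of $\fn$.

Apply this first to $\Tr(\lambda^2a_2^2)$, which is fixed by $U\gen{j,s}$. We obtain a non-zero $A$-invariant form whose radical contains $Z_2=[V,U]$. So $Z_2\le[V,A]<V$. As $j$ acts as $-1$ on $V/Z_2$, we have $j\notin A$. The four elements of $\gen{j,s}\setminus\gen j$ are conjugate under $\gen{t_Q}$, so we may assume that $A\cap H\le\gen s$.

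Now $U\gen s$ fixes $\fq_0=\Tr(\lambda(a_1^2-a_0a_2))$, so $A$ fixes $\fq=\fq_0+r\fn$ for some $r\in\FF_3$. This form is non-degenerate, $Z$ is totally singular, and $Z^\perp=Z_2$. The non-zero elements of trace zero in $\KK$ are squares, so $Z_2/Z$ is anisotropic. Hence $W=z^\perp/\gen z$ is a $4$-dimensional orthogonal space of minus type over $\FF_3$. The stabiliser of $z$ in $\mathrm O(V,\fq)$ is $W\rtimes\mathrm O_4^-(3)$. Since $O_3(A)=1$, the group $A$ embeds in $\Omega_4^-(3)\cong\PSL_2(9)$, which is generated by any two of its Sylow $3$-subgroups. Thus $A$ is a complement to $W$ in $W\rtimes\Omega_4^-(3)$. It follows that $A\cap H=\gen s$ and $[V,A]=z^\perp$.

\smallskip\noindent\emph{Step 2: the group $H$.}
The group $C_H(z)$ normalises $A$, so it preserves the subgroup $z^\perp/Z_2$ of order $3$ in $V/Z_2$. Since $\sigma(1,\rho)$ acts on $V/Z_2$ as $\rho^2$, the $\KK$-linear elements of $C_H(z)$ lie in $\gen j$. In particular $t_Q\notin H$ and $t=t_R$. As $\gen t$ is transitive on $Z\setminus\{0\}$, we conclude that
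\[H=\gen{t,s}\qquad\text{or}\qquad H=\gen{t,s,j}.\]

In both cases we may assume that $r=0$. In the first, the map $v\mapsto v+\lambda^3\bar a_2$ lies in $1+M_{-2}$ and commutes with $U$, $t$ and $s$. Composing with it changes $\fq$ to $\fq-\fn$, so we conjugate by a suitable power of it. In the second, $j$ normalises $A$, negates $\fq_0$ and fixes $\fn$, so $A$ fixes $r\fn$. But $A$ is irreducible on $W$, so it does not preserve the radical $Z_2$ of $\fn$. Hence $r=0$.

\smallskip\noindent\emph{Step 3: the group $A$ is unique.}
Two complements to $W$ which contain $U\gen s$ differ by a cocycle vanishing on $U\gen s$. Restriction to a Sylow subgroup is injective on cohomology, so this cocycle is the coboundary of an element of $C_W(U\gen s)$. But $C_W(U)=Z/\gen z$, on which $s$ acts as $-1$. So the cocycle is zero.

\smallskip\noindent\emph{Step 4: $G=\gen{A,H}$.}
As $t$ negates $\fq$, the group $G_1=\gen{A,t}$ permutes the non-zero singular vectors. It does so transitively. Indeed, $A$ is transitive on the totally singular $2$-spaces containing $z$, so the orbit of $z$ contains all non-zero singular vectors of $z^\perp$; and every vector is orthogonal to some $t^iz$.

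Let $g\in G$. By the Chevalley--Warning theorem, two quadratic forms in more than four variables over a finite field have a common non-trivial zero. So there are $g_1,g_2\in G_1$ with $gg_1z=g_2z$. By the Frattini argument $g_2^{-1}gg_1\in C_G(z)=AC_H(z)$. Hence $G=\gen{A,H}$, and $G$ is determined by the choice of $H$ in Step~2.
\end{proof}

\section{The $\F$-essential subgroups}\label{sec:ess}

Let $\F$ be a saturated fusion system on $S=S_n(q)$, where $1\le n\le p-1$. We recall what we need about an essential subgroup $E$. It is proper in $S$, and each of its $\F$-conjugates contains its own centraliser in $S$. We have $\Aut_S(E)\in\Syl_p(\Aut_\F(E))$ and $O_p(\Aut_\F(E))=\Inn(E)$. Each element of $\Aut_\F(E)$ which normalises $\Aut_S(E)$ extends in $\F$ to $N_S(E)$. We shall use the following consequence.
\begin{itemize}
\item[($*$)] An element of $N_S(E)$ which acts trivially on every factor of an $\Aut_\F(E)$-invariant series of $E$ lies in $E$.
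\end{itemize}
By the Alperin--Goldschmidt theorem \cite[Theorem~I.3.5]{AKO}, $\F$ is generated by the automisers of $S$ and of the essential subgroups. A subgroup which lies in all these groups and is invariant under their automisers is normal in $\F$ \cite[Proposition~I.4.5]{AKO}.

\begin{lemma}\label{lem:shape}
Let $E\ne V$ be essential. Then $E\cap V=Z_k$, where $k\in\{1,2\}$ and $k\le n$, and $\Phi(E)=Z_{k-1}$. There is $K\le E$ with $KV=S$ and $K\cap V=Z_{k-1}$ such that $O^{p'}(\Aut_\F(E))$ induces $\SL_2(\KK)$ on
\[E/Z_{k-1}=Z_k/Z_{k-1}\times K/Z_{k-1}\cong Z_k/Z_{k-1}\times S/V=\KK^2.\]
\end{lemma}

\begin{proof}
Since $C_S(E)\le E$, we have $Z\le E\not\le V$. Put $D=E\cap V$, and suppose that $D$ is $\Aut_\F(E)$-invariant. The group $N_V(E)$ centralises $D$ and $E/D$, so it lies in $E$ by ($*$). Thus $E$ is self-normalising in $EV$, which gives $V\le E$. The subgroups $Z_i$ are then iterated commutators of $V$ with $E$, so they are invariant too. Now ($*$) gives $E=S$, a contradiction. Hence $D$ has an $\Aut_\F(E)$-conjugate $K\ne D$. It is abelian and not contained in $V$, so $K\cap V\le Z$.

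Suppose that $D=Z$. The group $Z_2$ normalises $E$ and is transitive on $wZ$ for each $w\in Z(E)\setminus Z$. Lemma~\ref{lem:spread}(1), applied to $Z\le Z(E)$, gives $K\cap Z=1$. Thus $KV=S$ and $E=Z\times K$. Put $k=1$.

Suppose that $D>Z$. Then $Z(E)=Z$, and ($*$) gives $Z_2\le D$. As $|D|=|K|\le q^2$, we obtain $D=Z_2$, $K\cap V=Z$ and $KV=S$. Here $n\ge2$, since $E\ne S$. Put $k=2$.

In both cases $\Phi(E)=Z_{k-1}$ and $N_S(E)=EZ_{k+1}$. By \eqref{eq:comm}, Lemma~\ref{lem:spread}(2) applies to $E/Z_{k-1}$.
\end{proof}

\begin{lemma}\label{lem:extend}
Let $E$ be essential.
\begin{enumerate}
\item No essential subgroup properly contains $E$.
\item Every element of $N_{\Aut_\F(E)}(\Aut_S(E))$ extends to an element of $\Aut_\F(S)$.
\item If $E\ne V$, then some $p'$-element $\alpha_E\in\Aut_\F(S)$ normalises $E$ and induces $(a,c)\mapsto(\lambda a,\lambda^{-1}c)$ on $E/\Phi(E)=\KK^2$.
\end{enumerate}
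Moreover, $\F$ is generated by $\Aut_\F(S)$ and the groups $O^{p'}(\Aut_\F(E))$ with $E$ essential.
\end{lemma}

\begin{proof}
Suppose that $E<F$ with $F$ essential. By Lemma~\ref{lem:shape}, $E$ is abelian of order $q^2$, $|F|=q^3$ and $n\ge2$. As $\Aut_\F(F)$ is transitive on the non-trivial elements of $F/Z$, some $\F$-conjugate of $E$ contains an element of $Z_2\setminus Z$. This conjugate is then a proper subgroup of $V$ and does not contain its centraliser. This contradiction proves (1).

By (1), no $\Aut_\F(S)$-conjugate of $N_S(E)$ lies in an essential subgroup. So every morphism defined on $N_S(E)$ extends to $S$, which gives (2). The final statement follows by the Frattini argument. The kernel of $\Aut_\F(E)$ on $E/\Phi(E)$ is a normal $p$-subgroup, and so equals $\Inn(E)$. Hence an element inducing the map in (3) normalises $\Aut_S(E)$. Extend it to $S$ and take its $p'$-part.
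\end{proof}

\begin{proposition}\label{prop:RQ}
Suppose that $n\ge2$ and that $\Aut_\F(S)=\Inn(S)H$ with $H\le\Sigma^*$. Then every essential subgroup $E\ne V$ is $S$-conjugate to some $X\in\{R,Q\}$. For this $X$ we have $t_X\in H$ and $O^{p'}(\Aut_\F(X))=\Inn(X)L_X$.
\end{proposition}

\begin{proof}
Take $k$ and $K$ from Lemma~\ref{lem:shape}. After conjugating in $S$ we may assume that $t=\alpha_E$ lies in $H$. It acts as $\lambda^{-1}$ on $S/V$ and as $\lambda$ on $Z_k/Z_{k-1}$. So $t=t_R$ if $k=1$, and $t=t_Q$ if $k=2$.

Thus $t$ acts on each $Z_{i+1}/Z_i$ as a scalar $\lambda^l$ with $0\le l\le p$. For $0\le r<m$ we have
\[0<l+p^r\le 2q/p<q-1,\]
so $\lambda^l$ is not a Galois conjugate of $\lambda^{-1}$. Hence there is no non-zero $t$-equivariant homomorphism $U\to Z_{i+1}/Z_i$. If $K\le UZ_{i+1}$ with $i\ge k-1$, then $KZ_i/Z_i$ is the graph of a $t$-equivariant homomorphism between these groups, and so $K\le UZ_i$. Descending from $i=n$ gives $K=UZ_{k-1}$. This completes the proof when $k=1$.

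If $k=2$, then $E=Q$, and $B=O^{p'}(\Aut_\F(Q))$ induces the same group on $Q/Z$ as $L_Q$, with kernel $\Inn(Q)$. The involution $\tau\in\gen{t_Q}$ acts as $-1$ on $Q/Z$, so $B=\Inn(Q)C_B(\tau)$ by coprime action. An automorphism of $Q$ commuting with $\tau$ permutes the elements inverted by $\tau$, and so is determined by its action on $Q/Z$. Therefore $C_B(\tau)=L_Q$.
\end{proof}

\section{Determination of the saturated fusion systems on $S$}\label{sec:uniq}

Now assume that $O_p(\F)=1$. We first treat $n=1$, where $p=2$ is allowed and $V$ is not characteristic.

\begin{proposition}\label{prop:one}
If $n=1$, then $\F$ is polynomial.
\end{proposition}

\begin{proof}
Regard $S$ as a Sylow subgroup of $\PSL_3(q)$ with simple root subgroups $\KK y$ and $U$. Then $\Sigma$ is the group of diagonal and field automorphisms, and a graph automorphism $\iota$ interchanges $\KK y$ and $U$. Using $\iota$, we see that Lemmas~\ref{lem:shape} and~\ref{lem:extend}(3) have analogues for $E=V$. Commutation induces the determinant form on $S/Z=\KK^2$, so for each essential subgroup $E$ the group $E/Z$ is a line. There are at least two essential subgroups, as $O_p(\F)=1$.

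We may assume that the essential subgroups are exactly $V$ and $R$. For $p=2$ this holds because every involution of $S$ lies in $V\cup R$. Let $p$ be odd. Each $\alpha_E$ multiplies the determinant form by $\lambda$, so it is $\KK$-linear on $S/Z$, with eigenvalues $\lambda^{-1}$ and $\lambda^2$. Its image in $\PGL_2(q)$ has order $(q-1)/\gcd(3,q-1)\ge8$. These images generate a $p'$-group. By Dickson's theorem \cite[II.8.27]{Hu}, a $p'$-subgroup of $\PGL_2(q)$ is cyclic, dihedral, $\mathrm{Alt}(4)$, $\mathrm{Sym}(4)$ or $\mathrm{Alt}(5)$. So the images all generate the same cyclic group, which fixes just two lines. An element of $L_Q\le\Aut(S)$ moves these lines to $V/Z$ and $R/Z$.

Lemma~\ref{lem:shape} provides complements to $Z$ in $V$ and in $R$. An automorphism $x\mapsto x\,\theta(xZ)$ with $\theta\in\Hom(S/Z,Z)$ carries them to $\KK y$ and $U$ simultaneously. So we may assume that $O^{p'}(\Aut_\F(E))=L_E$ for $E\in\{V,R\}$.

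Now $\Aut_\F(S)$ permutes the $q^2$ unordered pairs consisting of a line of $V$ and a line of $R$, both different from $Z$. The group $\Inn(S)$ permutes them regularly. Hence the stabiliser $H$ of $\{\KK y,U\}$ is a complement to $\Inn(S)$, and so is a $p'$-group. By Lemma~\ref{lem:aut}, $H\le\Sigma\gen\iota\le\Aut(\PSL_3(q))$. The elements of $H$ congruent to $\alpha_V$ and $\alpha_R$ modulo $\Inn(S)$ generate the two coroot subgroups, so $H$ contains the diagonal torus of $\PSL_3(q)$. Fusion in $\PSL_3(q)$ is generated by this torus, $L_V$ and $L_R$. Therefore $\F=\gen{H,L_V,L_R}_S=\F_S(\PSL_3(q)H)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $q>p$ and, by Proposition~\ref{prop:one}, that $n\ge2$. By the Schur--Zassenhaus theorem and Lemma~\ref{lem:aut}, we may replace $\F$ by an isomorphic system with $\Aut_\F(S)=\Inn(S)H$ and $H\le\Sigma^*$. The characteristic subgroup $V$ is not normal in $\F$, so there is an essential subgroup other than $V$. Since $R<Q$, Proposition~\ref{prop:RQ} and Lemma~\ref{lem:extend}(1) show that these essential subgroups are the $S$-conjugates of a single $X\in\{R,Q\}$, and that $t_X\in H$.

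Suppose that $V$ is not essential. Then $X=R$, since otherwise $Z$ would be normal in $\F$. So $\F=\gen{H,L_R}_S$, which is polynomial by Lemma~\ref{lem:index}.

Suppose that $V$ is essential. By Lemma~\ref{lem:extend}, $G=\Aut_\F(V)$ satisfies Hypothesis~\ref{hyp}, and
\[\F=\gen{H,O^{p'}(G),L_X}_S.\]
Any $\gamma\in\Aut(V)$ which commutes with $U$ and fixes $Z_2$ pointwise extends to an automorphism $vu\mapsto(\gamma v)u$ of $S$ which is trivial on $X$. If $G$ is standard, it follows that $\F\cong\gen{H,L_V,L_X}_S$. This is polynomial by Lemma~\ref{lem:index}.

If $G$ is not standard, then by Propositions~\ref{prop:generic} and~\ref{prop:nine} we are in the situation of Proposition~\ref{prop:exception}. So $S=S_2(9)$ and $X=R$. The groups $\Sigma$ and $1+M_{-2}$ act on $S$ and normalise $R$ and $L_R$. Hence there are at most two possibilities for $\F$ up to isomorphism. The Henke--Shpectorov systems are two non-isomorphic core-free saturated fusion systems on $S_2(9)$ with $O^{3'}(\Aut_\F(V))\cong2^{\cdot}\PSL_3(4)$; see \cite{HS} and \cite[Theorem~5.8]{PS}. They fall into this last case, so $\F$ is one of them.
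\end{proof}

\end{document}
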